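\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[On non-normal numbers for infinite linear IFS]
{On a short proof of the superfractality of essentially\\
non-normal numbers for infinite linear IFS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albeverio, Kondratiev, Nikiforov and Torbin proved that, for every infinite
stochastic vector $Q_\infty$, the numbers in whose $Q_\infty$-expansion no digit
has a frequency form a set of Hausdorff dimension one. We give a short,
self-contained proof of this theorem in full generality. Instead of inserting
prescribed digits, we perturb the digit probabilities of Lebesgue measure by
factors close to one. The perturbed measure of an interval can then be compared
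directly with its length. No entropy, truncation of the alphabet, dimension
formula or faithfulness of cylinders is needed. We also shorten the proofs of
the two theorems of the same authors on faithful and non-faithful families of
$Q_\infty$-cylinders.
\end{abstract}

\maketitle

\section{Introduction}

Many systems of numeration come from iterated function systems (IFS). We
consider those generated by infinitely many similarities. Let
$Q_\infty=(q_0,q_1,\dots)$, where $q_i>0$ and $\sum_i q_i=1$, and put
\[
 \rho:=\max_i q_i<1,\qquad
 F_i(x):=q_0+\dots+q_{i-1}+q_ix\quad(i\in\mathbb N_0).
\]
The intervals $\Delta_{a_1\dots a_n}:=F_{a_1}\circ\dots\circ F_{a_n}([0,1))$ are
the \emph{cylinders of rank $n$}. For each $n$ they partition $[0,1)$, and
\begin{equation}\label{eq:length}
 |\Delta_{a_1\dots a_n}|=q_{a_1}\cdots q_{a_n}\le\rho^n .
\end{equation}
The closure of $\Delta_{a_1\dots a_{n+1}}$ lies in $\Delta_{a_1\dots a_n}$. So
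each sequence of digits determines one point
$\Delta_{a_1a_2\dots}\in\bigcap_n\Delta_{a_1\dots a_n}$, and each $x\in[0,1)$
arises from exactly one sequence $a_1(x),a_2(x),\dots$, its
\emph{$Q_\infty$-expansion}. Up to the reflection $x\mapsto1-x$, the choice
$q_i=\frac1{(i+1)(i+2)}$ gives the L\"uroth expansion.

Albeverio, Kondratiev, Nikiforov and Torbin \cite{AKNT} studied two problems for
these expansions. The first is whether Hausdorff dimension can be computed from
cylinders alone. For a family $\Psi$ of intervals and $E\subset[0,1)$ let
\[
 H^\alpha(E,\Psi):=\lim_{r\to0}\,\inf\Big\{\sum_j|U_j|^\alpha:\
 E\subset\bigcup_jU_j,\ U_j\in\Psi,\ |U_j|\le r\Big\},
\]
where the coverings are at most countable, and let
$\dim_H(E,\Psi):=\inf\{\alpha>0: H^\alpha(E,\Psi)=0\}$. The sum above is the
\emph{$\alpha$-volume} of the covering. The relatively open subintervals of
$[0,1)$ give the usual $H^\alpha(E)$ and $\dim_H(E)$. The family $\Phi$ of all
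cylinders always satisfies $\dim_H(E,\Phi)\ge\dim_H(E)$, and it is called
\emph{faithful} if equality holds for all $E\subset[0,1)$. It was shown in
\cite{AKNT} that $\Phi$ is faithful for some vectors $Q_\infty$ and not for
others. A necessary and sufficient condition was later given by Liu and Zhang
\cite{LZ}.

Our lower bounds use the mass distribution principle: if a Borel probability
measure $\mu$ satisfies $\mu(E)=1$, then
\begin{equation}\label{eq:mdp}
 \mu(U)\le C|U|^\alpha\ \text{ for all }U\in\Psi
 \quad\Longrightarrow\quad \dim_H(E,\Psi)\ge\alpha .
\end{equation}
Indeed, $1\le\sum_j\mu(U_j)\le C\sum_j|U_j|^\alpha$ for every covering of $E$ by
sets $U_j\in\Psi$.

\medskip

The second problem, which is our main subject, concerns frequencies of digits.
Let $N_i(x,n):=\#\{j\le n: a_j(x)=i\}$. The \emph{frequency} of the digit $i$ is
$\lim_n N_i(x,n)/n$, when this limit exists. The interval $[0,1)$ splits into
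four Borel sets:
\begin{itemize}
\item $N(Q_\infty)$, the \emph{normal} numbers: each digit $i$ has frequency
$q_i$;
\item $W(Q_\infty)$, the \emph{quasi-normal} numbers: all frequencies exist, but
the number is not normal;
\item $P(Q_\infty)$, the \emph{partially non-normal} numbers: some frequencies
exist and some do not;
\item $L(Q_\infty)$, the \emph{essentially non-normal} numbers: no frequency
exists.
\end{itemize}
By \eqref{eq:length}, under Lebesgue measure the digits are independent with law
$Q_\infty$. The last three sets are therefore null, by the strong law of large
numbers. A null set of Hausdorff dimension one is called \emph{superfractal}.

For integer bases, the superfractality of the set of essentially non-normal
numbers was proved in \cite{APT,BSS}. Barreira and Schmeling \cite{BS} showed
that points with divergent Birkhoff averages form a set of full dimension for a
wide class of systems. F\"arm \cite{F} and F\"arm and Persson \cite{FP} treated
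countably many averages at once by means of large intersection classes. For
countable Markov maps, Iommi and Jordan \cite{IJ} observed that the full
dimension of the irregular set follows from \cite{BS} and an approximation
property of the pressure.

The set $L(Q_\infty)$ was studied in \cite{AKNT14}, and \cite[Theorem~3]{AKNT}
establishes that it is superfractal with no assumption on $Q_\infty$. The
obstacles are that the entropy of $Q_\infty$ may be infinite and that $\Phi$ may
be non-faithful. The proof in \cite{AKNT} truncates the alphabet and inserts runs
of prescribed digits, with lengths depending on the numbers $\ln^2q_i$. It then
shows that cylinders compute the dimension of the resulting Cantor sets, and
applies a dimension formula from \cite{NT} after checking its two moment
conditions.

The proof in Section~\ref{sec:main} needs none of these steps. We let two nearby
digit laws alternate on rapidly growing blocks, which is a well-known way of
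producing divergence (see, e.g., \cite{BS}). The simplification comes from taking
the two laws close \emph{in ratio}. The mass of a cylinder of rank $n$ is then at
most its length times a slowly growing factor that depends only on $n$. Such a
bound can be summed over all the cylinders of rank $n$ that meet an interval,
however many there are. The argument also gives the dimensions of $W(Q_\infty)$
and $P(Q_\infty)$, and we recover the whole classification of \cite{AKNT}:

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
 & $N(Q_\infty)$ & $W(Q_\infty)$ & $P(Q_\infty)$ & $L(Q_\infty)$\\ \hline
Lebesgue measure & 1 & 0 & 0 & 0\\ \hline
Hausdorff dimension & 1 & 1 & 1 & 1\\ \hline
Baire category & meagre & meagre & meagre & residual\\ \hline
\end{tabular}
\end{center}
\medskip

All three theorems below are due to \cite{AKNT} and keep their numbers from that
paper. The main one is Theorem~\ref{th:main}, whose proof does not depend on
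Section~\ref{sec:faith}.

\section{On the faithfulness of the family of $Q_\infty$-cylinders}
\label{sec:faith}

We begin with vectors whose entries decay quickly.

\begin{theorem}\label{th:faith}
Suppose that for each $\alpha>0$ there is $c=c(\alpha)$ such that
\begin{equation}\label{eq:tail}
 \sum_{k>i}q_k^\alpha\le c\,q_i^\alpha\qquad\text{for all } i\in\mathbb N_0 .
\end{equation}
Then $\Phi$ is faithful.
\end{theorem}

\begin{proof}
Let $E\subset[0,1)$ and $\dim_H(E)<\beta<\alpha$. A relatively open interval
$I\subsetneq[0,1)$ is the union of the maximal cylinders contained in it. If such
a cylinder has rank $n$, then its parent of rank $n-1$ (which is $[0,1)$ when
$n=1$) meets $I$ but is not contained in $I$. For each $n$ there are at most two
such parents, since they are disjoint intervals.

Fix one of these parents, and let $\Delta$ be its leftmost child contained in
$I$. By \eqref{eq:tail} and \eqref{eq:length}, all its children contained in $I$
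have total $\alpha$-volume at most
\[
 (1+c)|\Delta|^\alpha\le(1+c)\,|I|^\beta\rho^{n(\alpha-\beta)} .
\]
Summing over $n$, we see that $I$ is a union of cylinders with total
$\alpha$-volume at most $K|I|^\beta$, where $K=2(1+c)/(1-\rho^{\alpha-\beta})$.
Hence $H^\alpha(E,\Phi)\le KH^\beta(E)=0$. Letting $\alpha$ decrease to
$\dim_H(E)$ gives $\dim_H(E,\Phi)\le\dim_H(E)$.
\end{proof}

Polynomial decay leads to the opposite conclusion.

\begin{theorem}\label{th:nonfaith}
Suppose that $Ai^{-m}\le q_i\le Bi^{-m}$ for all $i\ge1$, where $m>1$ and
$A,B>0$. Then there is a set $E$ with $\dim_H(E)=0$ and $\dim_H(E,\Phi)\ge1/m$.
In particular, $\Phi$ is non-faithful.
\end{theorem}

\begin{proof}
Put $n_k:=2^{k!}$ and
\[
 E:=\{x:\ n_k\le a_k(x)<2n_k\ \text{ for all }k\ge1\}.
\]
For $k\ge2$ the set $E$ meets $n_1\cdots n_{k-1}\le2^{2(k-1)!}=n_k^{2/k}$
cylinders of rank $k-1$. Its part in each of them lies in $n_k$ consecutive
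children, which form an interval of length at most $Bn_k^{1-m}$. For every
$\alpha>0$ these intervals have total $\alpha$-volume at most
$B^\alpha n_k^{2/k-\alpha(m-1)}$, which tends to $0$. So $\dim_H(E)=0$.

Now let $0<\alpha<1/m$. Let $\mu$ be the law of a point with independent digits,
the $k$-th being uniform on $\{n_k,\dots,2n_k-1\}$. Then $\mu(E)=1$, and every
cylinder of positive mass satisfies
\[
 \frac{\mu(\Delta_{a_1\dots a_k})}{|\Delta_{a_1\dots a_k}|^\alpha}
 =\prod_{j=1}^k\frac1{n_j\,q_{a_j}^\alpha}
 \le\prod_{j=1}^k\Big[(2^m/A)^\alpha\, n_j^{\alpha m-1}\Big].
\]
The factors on the right tend to $0$, so the products are bounded in $k$. By
\eqref{eq:mdp}, $\dim_H(E,\Phi)\ge\alpha$. Now let $\alpha$ increase to $1/m$.
\end{proof}

\begin{remark}
These two proofs streamline those of \cite{AKNT} and keep their ideas. The first
trades a small loss in the exponent for summability over the ranks. The second
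uses rapidly growing digits, a method which \cite{AKNT} attributes to Y.~Peres.
\end{remark}

Taking $m=2$, $A=1/6$ and $B=1$ gives the following.

\begin{corollary}
The cylinders of the L\"uroth expansion form a non-faithful family.
\end{corollary}

\section{Superfractality of the set of essentially non-normal numbers}
\label{sec:main}

From now on $Q_\infty$ is arbitrary.

\begin{theorem}\label{th:main}
For every $Q_\infty$ we have $\dim_H(L(Q_\infty))=1$.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,1)$. We construct a random point of $L(Q_\infty)$ which falls
into any interval $I$ with probability $O(|I|^{1-\delta})$.

Define a stochastic vector $p$ by
\[
 p_0:=(1-\varepsilon)q_0+\varepsilon,\qquad
 p_i:=(1-\varepsilon)q_i\quad(i\ge1).
\]
Since $\rho^{-\delta}>1$, we can take $\varepsilon\in(0,1)$ so small that
\begin{equation}\label{eq:p}
 p_i\ne q_i\quad\text{and}\quad p_i\le\rho^{-\delta}q_i
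 \qquad\text{for all } i\in\mathbb N_0 .
\end{equation}
Put $p^{(k)}:=p$ for even $k$ and $p^{(k)}:=Q_\infty$ for odd $k$. Let
$\xi_1,\xi_2,\dots$ be independent digits, where $\xi_1$ has law $Q_\infty$ and
$\xi_n$ has law $p^{(k)}$ for $(k-1)!<n\le k!$. Let $\mu$ be the law of the point
$\xi:=\Delta_{\xi_1\xi_2\dots}$.

\smallskip
\emph{Step 1: $\mu(L(Q_\infty))=1$.}
Fix a digit $i$. The variable $X_k:=N_i(\xi,k!)/k!$ is an average of $k!$
independent indicators, and all those after the first $(k-1)!$ have mean
$p_i^{(k)}$. So its variance is at most $1/k!$, and its mean is within $1/k$ of
$p^{(k)}_i$. Therefore
\[
 \mathbb E\sum_{k\ge2}\big(X_k-p_i^{(k)}\big)^2
 \le\sum_{k\ge2}\Big(\frac1{k!}+\frac1{k^2}\Big)<\infty ,
\]
and $X_k-p_i^{(k)}\to0$ almost surely. Thus $X_k$ tends to $p_i$ along even $k$
and to $q_i\ne p_i$ along odd $k$, so the digit $i$ almost surely has no
frequency. There are countably many digits, and the claim follows.

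\smallskip
\emph{Step 2: $\mu(I)\le3\rho^{-\delta}|I|^{1-\delta}$ for every interval
$I\subset[0,1)$ of positive length.}
Choose $n\ge1$ with $\rho^n<|I|\le\rho^{n-1}$. By \eqref{eq:p} and
\eqref{eq:length}, every cylinder of rank $n$ satisfies
\begin{equation}\label{eq:dom}
 \mu(\Delta_{a_1\dots a_n})=\prod_{j=1}^n\mathbb P(\xi_j=a_j)
 \le\rho^{-\delta n}\,|\Delta_{a_1\dots a_n}| .
\end{equation}
The cylinders of rank $n$ that meet $I$ cover $I$. They are disjoint and each is
shorter than $I$, so their total length is at most $3|I|$. Summing
\eqref{eq:dom} over them and using $\rho^n\ge\rho|I|$, we get
\[
 \mu(I)\le3\rho^{-\delta n}|I|\le3\rho^{-\delta}|I|^{1-\delta}.
\]

By \eqref{eq:mdp}, the two steps give $\dim_H(L(Q_\infty))\ge1-\delta$. Since
$\delta$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The customary estimate $\mu(\Delta)\le|\Delta|^{1-\delta}$ for cylinders follows
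from \eqref{eq:dom}, but through \eqref{eq:mdp} it bounds only
$\dim_H(\,\cdot\,,\Phi)$. By Theorem~\ref{th:nonfaith}, this can exceed the
Hausdorff dimension. We avoid the question of faithfulness by keeping the estimate
in the form \eqref{eq:dom}, which is linear in the length. The same device is
familiar from proofs of H\"older bounds for Riesz products.
\end{remark}

\begin{corollary}
The sets $W(Q_\infty)$, $P(Q_\infty)$ and $L(Q_\infty)$ are superfractal, and
$L(Q_\infty)$ is residual.
\end{corollary}

\begin{proof}
We already know that the three sets are null. Step~2 uses only that the digits are
independent and that $\mathbb P(\xi_n=i)\le\rho^{-\delta}q_i$ for all $n$ and $i$.
If every digit has law $p$, then $\xi\in W(Q_\infty)$ almost surely, by the strong
law of large numbers. If we keep the alternating blocks but take
$p=(q_0+\varepsilon,\,q_1-\varepsilon,\,q_2,\,q_3,\dots)$ with $\varepsilon$
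small, then almost surely the digit $0$ has no frequency (Step~1) and the digit
$2$ has frequency $q_2$ (the strong law), so $\xi\in P(Q_\infty)$. Hence both sets
have dimension one.

Finally, for $i,r\in\mathbb N_0$ consider the two sets
\[
 \bigcup_{n>r}\{x: N_i(x,n)>2n/3\},\qquad
 \bigcup_{n>r}\{x: N_i(x,n)<n/3\}.
\]
Each contains a subcylinder of any given cylinder: append a long run of the digit
$i$ for the first set, and of $i+1$ for the second. So each has dense interior.
The intersection of these countably many sets lies in $L(Q_\infty)$, which is
therefore residual.
\end{proof}

\end{document}
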